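\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}
\newtheorem{prpstn}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thrm]{Example}
\numberwithin{thrm}{section}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{Negative dependence and a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent{\bf Abstract}
A theorem of Daly states that if the size-biased version of a count $W$ lies below $W+1$ in the $s$-convex order, and certain factorial moments of $W$ are at most their Poisson values, then $W$ lies below the Poisson variable of the same mean in the $(s+1)$-convex order. We give a short proof for every $s$. Applied to a single binomial coefficient, the hypothesis yields a three-term inequality for the difference of two iterated tail sums, and this inequality rules out a positive maximum. No interpolation, calculus or closure property of the orders is needed. We also give direct proofs of Daly's refinement for $s=1$ and of the comparison with the binomial distribution.

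\section{Introduction}\label{sec:intro}

Let $W$ take values in $\mathbb{Z}^+=\{0,1,\ldots\}$ and have mean $\lambda\in(0,\infty)$. Write $W^\star$ for its size-biased version, so that
\begin{equation}\label{eq:sb}
\E[Wg(W)]=\lambda\E g(W^\star)\,,
\end{equation}
and write $Z_\mu$ for a Poisson variable of mean $\mu$. Since $Z_\lambda^\star$ has the law of $Z_\lambda+1$, it is natural to ask what follows when $W^\star$ is smaller than $W+1$. In the usual stochastic order this is a form of negative dependence: it holds, for instance, for sums of negatively related or totally negatively dependent indicators \cite{pp02,dlu12}.

Daly \cite{d16} answered this question for the $s$-convex orders of Lef\`evre and Utev \cite{lu96}, and derived entropy, concentration and Poisson approximation bounds from the answer. His proof joins $W$ to $Z_\lambda$ by thinning $W$ and adding Poisson noise. It carries the hypothesis along this path by three lemmas, which rest on closure of the orders under compounding, convolution and mixing. It then integrates a derivative formula of Johnson \cite{j07}. We know of no other proof for general $s$.

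The purpose of this note is to show that the path can be dispensed with. We apply the hypothesis to $W$ alone, and look at the place where the desired inequality would fail by the largest amount. Section \ref{sec:order} states and proves Daly's theorems, and then relates the argument to earlier work. Section \ref{sec:bin} treats the binomial distribution in the same way. The proofs rely on no cited result.

We close the introduction with notation and three elementary identities. Let $\Delta f(w)=f(w+1)-f(w)$, and let $I(\cdot)$ denote an indicator. For integers $a$ and $b\geq0$ we set $\binom{a}{b}=0$ whenever $a<b$, including when $a$ is negative. Then, for all integers $a$ and $b\geq1$,
\begin{equation}\label{eq:pascal}
\binom{a+1}{b}-\binom{a}{b}=\binom{a}{b-1}\qquad\mbox{and}\qquad a\binom{a-1}{b-1}=b\binom{a}{b}\,.
\end{equation}
The third identity is Newton's formula: for $f:\mathbb{Z}^+\to\mathbb{R}$ and $w\in\mathbb{Z}^+$,
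\begin{equation}\label{eq:newton}
f(w)=\sum_{k=0}^s\Delta^kf(0)\binom{w}{k}+\sum_{j=1}^\infty\Delta^{s+1}f(j-1)\binom{w-j}{s}\,.
\end{equation}
It holds because, by Pascal's rule, the two sides have the same differences of orders $0,\ldots,s$ at the origin and the same difference of order $s+1$ everywhere.

\section{Size biasing and convex orderings}\label{sec:order}

For an integer $s\geq1$, let $\mathcal{F}_s$ consist of the functions $f:\mathbb{Z}^+\to\mathbb{R}$ for which $\Delta f,\ldots,\Delta^sf$ are all non-negative. The relation $X\leq_{s-cx}Y$ means that $\E f(X)\leq\E f(Y)$ for every $f\in\mathcal{F}_s$. Such $f$ are bounded below, so these expectations are defined, possibly as $+\infty$. For $s=1$ this is the usual stochastic order $\leq_{st}$. We write $\leq_{cx}$ for the convex order. By (\ref{eq:newton}) with $s=1$, two variables on $\mathbb{Z}^+$ with the same finite mean satisfy $X\leq_{cx}Y$ as soon as
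\begin{equation}\label{eq:sl}
\E(X-j)_+\leq\E(Y-j)_+\qquad\mbox{for all integers }j\geq1\,.
\end{equation}

The main theorem is the following. Results of \cite{d16} are numbered as in its arXiv version.

\begin{thrm}[Daly {\cite[Theorem 2.1]{d16}}]\label{thm:main}
Let $s\geq1$, and let $W$ take values in $\mathbb{Z}^+$ and have mean $\lambda>0$. Suppose that $W^\star\leq_{s-cx}W+1$, and that $\E\binom{W}{k}\leq\E\binom{Z_\lambda}{k}$ for $3\leq k\leq s$. Then $W\leq_{(s+1)-cx}Z_\lambda$.
\end{thrm}

For $s=1$ there is a refinement, whose statement involves thinning. Given $\alpha\in[0,1]$, let $T_\alpha w$ be the number of successes in the first $w$ of a sequence of independent trials with success probability $\alpha$. Put $W_\alpha=T_\alpha W+Z_{(1-\alpha)\lambda}$, where the trials, $W$ and the Poisson variable are independent. Each $W_\alpha$ has mean $\lambda$, and the laws run from that of $Z_\lambda$ at $\alpha=0$ to that of $W$ at $\alpha=1$.

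\begin{thrm}[Daly {\cite[Theorem 2.2]{d16}}]\label{thm:path}
Let $W$ take values in $\mathbb{Z}^+$, have mean $\lambda>0$ and satisfy $W^\star\leq_{st}W+1$. Then $W_\alpha\leq_{cx}W_\beta$ whenever $0\leq\beta\leq\alpha\leq1$. In particular, $W\leq_{cx}Z_\lambda$.
\end{thrm}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:path}}\label{subsec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (\ref{eq:sb}), the ordering hypothesis says that
\begin{equation}\label{eq:hyp}
\E[Wg(W)]\leq\lambda\E g(W+1)\,,\qquad g\in\mathcal{F}_s\,,
\end{equation}
and equality holds here when $W$ is replaced by $Z_\lambda$. The choice $g(w)=w$ gives $\E\binom{W}{2}\leq\lambda^2/2=\E\binom{Z_\lambda}{2}$. Thus
\begin{equation}\label{eq:mom}
\E\binom{W}{k}\leq\E\binom{Z_\lambda}{k}<\infty\,,\qquad k=1,\ldots,s\,.
\end{equation}
For $j\geq0$ put
\[
f_j(w)=\binom{w-j}{s}\,,\qquad D_j=\E f_j(W)-\E f_j(Z_\lambda)\,.
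\]
If $f\in\mathcal{F}_{s+1}$, then (\ref{eq:newton}) writes $f-f(0)$ as a non-negative combination of $\binom{w}{1},\ldots,\binom{w}{s}$ and $f_1,f_2,\ldots$. By (\ref{eq:mom}) and monotone convergence, it therefore suffices to show that $D_j\leq0$ for all $j\geq1$.

Fix $j\geq1$ and take
\[
g(w)=f_j(w)-f_{j+1}(w)=\binom{w-j-1}{s-1}\,.
\]
The first $s-1$ differences of $g$ are again binomial coefficients, and $\Delta^{s-1}g(w)=I(w>j)$ is non-decreasing, so $g\in\mathcal{F}_s$. By (\ref{eq:pascal}), $(w-j)g(w)=sf_j(w)$. Also $g(w+1)=f_{j-1}(w)-f_j(w)$. Hence
\[
wg(w)-\lambda g(w+1)=\big[sf_j+j(f_j-f_{j+1})+\lambda(f_j-f_{j-1})\big](w)\,.
\]
By (\ref{eq:hyp}), the left side has expectation at most zero under $W$, and exactly zero under $Z_\lambda$. All terms are integrable by (\ref{eq:mom}), so subtracting gives
\begin{equation}\label{eq:key}
sD_j+j(D_j-D_{j+1})+\lambda(D_j-D_{j-1})\leq0\,,\qquad j\geq1\,.
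\end{equation}

Now $D_0\leq0$ by (\ref{eq:mom}), and $D_j\to0$ by dominated convergence, since $f_0\geq f_j\downarrow0$. If some $D_j$ were positive, the sequence would therefore attain a positive maximum at an index $j\geq1$. At that index the first term of (\ref{eq:key}) is positive and the other two are non-negative, a contradiction.
\end{proof}

The last assertion of Theorem \ref{thm:path} is contained in the case $s=1$ above. Monotonicity in $\alpha$ needs one differentiation. We perform it for a fixed value of $W$, so that the hypothesis is again used only for $W$ itself.

\begin{proof}[Proof of Theorem \ref{thm:path}]
For $h$ with bounded increments, differentiating the binomial and Poisson mass functions gives
\[
\frac{d}{dt}\E h(T_tw)=w\,\E\Delta h(T_t(w-1))\,,\qquad\frac{d}{d\mu}\E h(Z_\mu)=\E\Delta h(Z_\mu)\,,
\]
where the first derivative is zero if $w=0$. Fix $j\geq1$, and define $g_t(0)=0$ and $g_t(w+1)=\Prob(T_tw+Z_{(1-t)\lambda}\geq j)$ for $w\geq0$. The increment of $(x-j)_+$ is $I(x\geq j)$, so the product rule gives
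\[
\frac{d}{dt}\E\big(T_tw+Z_{(1-t)\lambda}-j\big)_+=wg_t(w)-\lambda g_t(w+1)\,.
\]
The right side is at most $w+\lambda$ in absolute value, and $g_t$ is non-decreasing. Fubini's theorem and (\ref{eq:hyp}) with $s=1$ now yield
\[
\E(W_\alpha-j)_+-\E(W_\beta-j)_+=\int_\beta^\alpha\E\big[Wg_t(W)-\lambda g_t(W+1)\big]\,dt\leq0\,.
\]
The result follows from (\ref{eq:sl}).
\end{proof}

\subsection{Remarks on earlier work}\label{subsec:remarks}

The ingredients of the first proof are familiar. Equality in (\ref{eq:hyp}) for the Poisson distribution is the identity behind Chen's method \cite{c75}. The reduction to binomial coefficients through (\ref{eq:newton}) is that of Lef\`evre and Utev \cite{lu96}, and is also used in \cite{d16}. Daly, Lef\`evre and Utev \cite[Section 2.2]{dlu12} apply the Stein operator to these same coefficients, in order to obtain approximation bounds. The final step is the standard maximum principle for second-order difference inequalities. What is added here is the observation that the hypothesis gives an inequality, (\ref{eq:key}), in precisely the quantities whose sign is wanted.

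The closest argument we know is that of Arratia and Baxendale \cite[Lemma 2.1]{ab15}. They apply (\ref{eq:hyp}) with $s=1$ to the indicator of a half-line, discard the overshoot, and obtain the recursion $j\Prob(W\geq j)\leq\lambda\Prob(W\geq j-1)$. Our proof for $s=1$ uses the same test function but keeps the overshoot. In the proof of Theorem \ref{thm:path}, the idea of differentiating along $W_\alpha$ comes from \cite{j07,d16}, and the calculation is the one underlying Barbour's generator method \cite{b88}. The only saving there is that no ordering has to be established for $W_\alpha^\star$.

For larger $s$ there is a further reason to avoid thinning: it need not preserve the hypothesis.

\begin{example}\label{eg:four}
For $0<p\leq1/12$, let $W$ take the values $0,1,3$ with probabilities $\frac14+2p$, $\frac34-3p$, $p$. Then $\lambda=3/4$, and $W^\star$ takes the values $1,3$ with probabilities $1-4p$, $4p$. For every $g$,
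\[
\E g(W+1)-\E g(W^\star)=p\,\Delta^4g(0)+p\,\Delta g(0)+\big(\tfrac34-9p\big)\Delta g(1)\,,
\]
so $W^\star\leq_{4-cx}W+1$. Moreover $\E\binom{W}{3}=p$, $\E\binom{Z_\lambda}{3}=9/128$ and $\E\binom{W}{4}=0$. The choice $p=1/12$ shows that the moment condition cannot be deleted from Theorem \ref{thm:main}. For $p=1/16$ all the hypotheses hold with $s=4$, and yet for $0<\alpha<1$
\[
\E\binom{(T_\alpha W)^\star}{3}=4\alpha^2p>(3+\alpha)\alpha^2p=\E\binom{T_\alpha W+1}{3}\,.
\]
Thus $(T_\alpha W)^\star\leq_{4-cx}T_\alpha W+1$ fails, and Lemma 2.11 of \cite{d16} does not hold as stated for $s=4$. Its proof passes from $W^\star\leq_{s-cx}W+1$ to $W^\star-1\leq_{s-cx}W$, whereas here $\E\binom{W^\star-1}{2}=4p>3p=\E\binom{W}{2}$. Theorem \ref{thm:main} is unaffected, since the proof above makes no such step.
\end{example}

\section{The binomial case}\label{sec:bin}

Suppose now that $W$ takes values in $\{0,\ldots,n\}$ and has mean $nr$, where $0<r<1$. Following \cite[Section 4]{d16}, the role of $W+1$ is taken by the variable $W^+$ defined by
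\[
n(1-r)\,\E g(W^+)=\E[(n-W)g(W+1)]\,.
\]
Daly \cite[Theorem 4.2]{d16} compares $W$ with a binomial variable when $W$ is ultra log-concave of degree $n$, a condition which implies $W^\star\leq_{st}W^+$. His proof runs a Markov chain of Yu \cite{y08} to equilibrium. More recently \cite{d26}, he has used a stochastic ordering condition to show that the binomial distribution maximises entropy among sums of negatively related indicators. We claim no novelty for the statement below, and include it to show that the maximum principle also replaces the Markov chain.

\begin{prpstn}\label{prop:bin}
If $W^\star\leq_{st}W^+$, then $W\leq_{cx}Z$, where $Z\sim\mathrm{Bin}(n,r)$.
\end{prpstn}

\begin{proof}
The hypothesis says that
\[
\E\big[(1-r)Wg(W)-r(n-W)g(W+1)\big]\leq0
\]
for non-decreasing $g$. Equality holds for $Z$, since both $Z^\star-1$ and $Z^+-1$ are $\mathrm{Bin}(n-1,r)$. Let $f_j(w)=(w-j)_+$ and $D_j=\E f_j(W)-\E f_j(Z)$. For $g(w)=I(w>j)$ we have
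\begin{align*}
wg(w)&=\big[f_j+j(f_j-f_{j+1})\big](w)\,,\\
(n-w)g(w+1)&=\big[(n-j)(f_{j-1}-f_j)-f_j\big](w)\,.
\end{align*}
Consequently
\[
D_j+(1-r)j(D_j-D_{j+1})+r(n-j)(D_j-D_{j-1})\leq0\,,\qquad 0<j<n\,.
\]
As $D_0=0$ and $D_j=0$ for $j\geq n$, the sequence has no positive maximum. Hence (\ref{eq:sl}) holds for $W$ and $Z$.
\end{proof}

\end{document}
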